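# Sharp comparison of ordered arrow systems: long jumps, the exact speed region, and strict monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmes and Salisbury compared nearest-neighbour walks $L$ and $R$ driven by ordered stacks of arrows. We strengthen their theorem in three ways. First, we extend it to unbounded jumps. Second, we replace its speed inequality by an exact description of the possible lower and upper speeds of the two walks. In particular, the comparison of lower speeds, which they showed can fail, holds whenever $L$ has a speed greater than $1/3$, and $1/3$ is optimal. Third, we prove strict monotonicity of the speed of ballistic cookie walks in elliptic stationary ergodic environments, allowing unbounded backward jumps.

## 1. Introduction

### Setting

A *jump system* is an array of integers $\mathcal E(x,k)$, $x\in\mathbb Z$, $k\ge1$. The sequence $\mathcal E(x,\cdot)$ is the *stack* at $x$. The associated walk $E$ moves by $\mathcal E(x,k)$ on its $k$th departure from $x$. Walks start at $0$ unless stated otherwise. An *arrow system* is a jump system with entries $\pm1$.

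Put $N_{\mathcal E}(x,k;y)=\#\{j\le k: x+\mathcal E(x,j)\le y\}$. Write $\mathcal L\preccurlyeq\mathcal R$ if
$$N_{\mathcal L}(x,k;y)\ge N_{\mathcal R}(x,k;y)\qquad\text{for all }x,k,y.\tag{1}$$
Write $\mathcal L\trianglelefteq\mathcal R$ for the stronger condition that $\mathcal L(x,k)\le\mathcal R(x,k)$ for all $x,k$. On arrow systems these are the two orders of [HS].

We use the notation
$$u_s(x)=\#\{k<s:L_k=x\},\qquad v_t(x)=\#\{k<t:R_k=x\},\qquad T_E(m)=\inf\{t:E_t\ge m\}.$$
Let $\ell_-,\ell_+$ be the lower and upper limits of $L_n/n$, and let $r_-,r_+$ be those of $R_n/n$.

### Previous results

Holmes and Salisbury [HS, Theorem 1.3] proved the following for arrow systems $\mathcal L\preccurlyeq\mathcal R$.

- (i), (ii): $\liminf L_n\le\liminf R_n$ and $\limsup L_n\le\limsup R_n$.
- (iii): If $\limsup R_n>-\infty$, then $\limsup L_n/\gamma_n\le\limsup R_n/\gamma_n$ for increasing $\gamma_n\to\infty$ with $\gamma_n\le n$.
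- (iv): If $v_t(x)>u_t(x)$, then $v_t(y)\ge u_t(y)$ for all $y>x$.
- (v): After replacing both stacks at $0$ by $+1$'s, if $R$ returns to $0$ infinitely often then so does $L$.

They also compared hitting times and total local times. They obtained no comparison of positive lower speeds, and gave an example in which $L$ has speed $1/5$ but $r_-<1/5$.

For cookie random walks, weak monotonicity of the speed goes back to Zerner [Z]. Peterson [P] proved strict monotonicity under the order of [HS] for a deterministic finite cookie stack repeated at every site. Holmes [H] reproved and extended this using an i.i.d. regeneration structure. All these results concern nearest-neighbour walks.

Cookie walks with long jumps are studied in [DP], [CHN] and [N]. In [CHN] the walk is coarse-grained to an arrow system so that (iii) can be applied.

### New results

**Theorem 1 (long jumps).** Let $\mathcal L\preccurlyeq\mathcal R$ be jump systems, and let $L_0\le R_0$. Suppose that all entries of $\mathcal L$ are at most $1$. The entries of $\mathcal R$ may be unbounded in both directions.

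- **(A)** If $T_L(m)<\infty$, then $T_R(m)\le T_L(m)$ and $v_{T_R(m)}\le u_{T_L(m)}$ pointwise. If $L_n\to+\infty$, then $v_\infty\le u_\infty$ and $R_n\to+\infty$.
- **(B)** For every positive nondecreasing sequence $\gamma_n\to\infty$,
$$\limsup L_n/\gamma_n\le\max\{0,\limsup R_n/\gamma_n\}.$$

If in addition all entries of $\mathcal R$ are at least $-1$, then:

- **(C)** For any two times $s,t$ and any $x<y$, the inequality $v_t(x)>u_s(x)$ implies $v_t(y)\ge u_s(y)$.
- **(D)** For all $t,y$ we have $\#\{k<t:R_k\ge y\}\ge\#\{k<t:L_k\ge y\}$. In particular, (i) and (ii) hold.

This contains (i)–(v), since (v) is (i) for the modified systems. For arrow systems, (A), (B) and (D) are in [HS] or follow readily from it. What is new is the extension to long jumps, and the use of two unrelated times for arbitrary sites in (C). Section 2 shows that neither restriction on the entries can be dropped.

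For the next theorem, fix an integer $K\ge1$, put $\kappa=1/K$, and consider systems with entries in $\{-K,\dots,-1,+1\}$. The setting of [HS] is $K=1$. We consider quadruples $(\ell_-,\ell_+,r_-,r_+)\in[-K,1]^4$ with $\ell_-\le\ell_+$ and $r_-\le r_+$. Such a quadruple is *attainable* if it arises from some $\mathcal L\preccurlyeq\mathcal R$.

**Theorem 2 (the exact speed region).**

**(A)** A quadruple with $\ell_->0$ is attainable if and only if
$$\ell_+\le r_+\qquad\text{and}\qquad r_-\ge\frac{1-\delta_*}{b-\delta_*}.\tag{2}$$
Here $a=1/\ell_+$, $b=1/\ell_-$, $c=1/r_+$, and $\delta_*$ is the largest $\delta\in[0,1]$ satisfying
$$a(1-\delta)+(2+\kappa)\delta\le b,\qquad c+(1+\kappa)\delta\le b.\tag{3}$$

**(B)** Let $K=1$. A quadruple with $\ell_-\le0\le r_+$ is attainable if and only if $\ell_-\le r_-$ and $\ell_+\le r_+$. A quadruple with $r_+<0$ is attainable if and only if $(-r_+,-r_-,-\ell_+,-\ell_-)$ satisfies the conditions in (A).

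In both parts, every attainable quadruple is attained with $\mathcal L\trianglelefteq\mathcal R$.

For arrow systems this classifies all quadruples, so no further inequality between the four speeds holds in general.

**Corollary.**

1. If $L_n/n\to\ell>K/(2K+1)$, then $r_-\ge\ell$.
2. For every $0<\ell\le K/(2K+1)$ there are $\mathcal L\trianglelefteq\mathcal R$ with $L_n/n\to\ell$ and $r_-=0$.
3. For arrow systems with $\ell_-\ge1/3$, the best possible bound in terms of $\ell_-$ alone is
$$r_-\ge\frac{3\ell_--1}{1+\ell_-}.$$

*Proof.* In part 1, $a=b<2+\kappa$, so $\delta_*=0$. In part 2, take $a=b\ge2+\kappa$ and $c=1$, so $\delta_*=1$. In part 3, $\delta_*\le(b-1)/2$, with equality when $a=c=1$. ∎

Finally, a *cookie environment* is an array $p=(p_{x,k})$ of probability laws on $\{+1,-1,-2,\dots\}$. The $p$-walk is the walk of a system whose entries, given $p$, are independent with these laws.

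Following [P], write $p\preccurlyeq q$ if, at every site $x$, the product laws $\bigotimes_kp_{x,k}$ and $\bigotimes_kq_{x,k}$ have a coupling satisfying (1). This holds, for example, if each $q_{x,k}$ stochastically dominates $p_{x,k}$.

**Theorem 3 (strict monotonicity).** Let $(p_{x,\cdot},q_{x,\cdot})_{x\in\mathbb Z}$ be stationary and ergodic, with $p\preccurlyeq q$ almost surely. Suppose that the $p$-walk tends to $+\infty$ almost surely. Then the two walks have almost surely constant speeds $0\le\ell\le r$.

If moreover $\ell>0$, and almost surely $0<p_{x,k}(+1)<1$ for all $x,k$, then $\ell<r$ unless $p=q$ almost surely.

This needs no independence or mixing of the environment, no bound on the number of cookies, and no bound on backward jumps.

**Sources of ideas.** In Section 2 we stop at the first time one local time is about to exceed another. This is the least-action argument familiar from abelian models [DF], used for a single arrow system in [AO]. The zigzag in Section 4 refines the counterexample in [HS, §4.1]. Section 6 uses a stationary version of the backward branching recursion of [BS] and [P]; see [N] for branching with long backward steps.

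## 2. Proof of Theorem 1

**Lemma 4.** Assume the hypotheses of Theorem 1(A), and fix $s,t,y$. Suppose that $v_t(y)=u_s(y)$. Suppose also that $v_t(z)\le u_s(z)$ for every $z>y$ from which $R$ jumps into $(-\infty,y]$ during its first $t$ steps. Then $L_s>y$ implies $R_t>y$.

*Proof.* Count crossings of the cut between $y$ and $y+1$, by $L$ in $s$ steps and by $R$ in $t$ steps.

Every rightward crossing by $L$ starts at $y$, so $L$ makes exactly $u_s(y)-N_{\mathcal L}(y,u_s(y);y)$ of them. By (1), $R$ makes at least that many from $y$ alone.

The numbers of leftward crossings satisfy
$$\sum_{z>y}N_{\mathcal R}(z,v_t(z);y)\le\sum_{z>y}N_{\mathcal L}(z,u_s(z);y),$$
because the hypothesis and (1) apply to every nonzero term on the left. Subtracting gives
$$\mathbf 1_{R_t>y}-\mathbf 1_{R_0>y}\ \ge\ \mathbf 1_{L_s>y}-\mathbf 1_{L_0>y}.$$
Since $R_0\ge L_0$, the lemma follows. ∎

For each $s$, let $\sigma(s)$ be the last time $t$ at which $v_t\le u_s$ pointwise. Comparing total masses gives $\sigma(s)\le s$. At $y=R_{\sigma(s)}$, maximality gives $v_{\sigma(s)}(y)=u_s(y)$, so Lemma 4 rules out $L_s>y$. Thus
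$$\sigma(s)\le s,\qquad v_{\sigma(s)}\le u_s,\qquad R_{\sigma(s)}\ge L_s.\tag{4}$$

**Proof of (A).** Taking $s=T_L(m)$ in (4) gives $T_R(m)\le\sigma(s)$, which proves the first assertion. If $L_n\to+\infty$, let $m\to\infty$ to get $v_\infty\le u_\infty$. Then $R$ spends finite time in each half-line $(-\infty,y]$, since $L$ does.

**Proof of (B).** Suppose that $M>0$ and $L_s\ge M\gamma_s$ for infinitely many $s$. For these $s$, (4) gives $R_{\sigma(s)}\ge M\gamma_s\ge M\gamma_{\sigma(s)}$. The first inequality forces $\sigma(s)\to\infty$ along them. Hence $\limsup R_n/\gamma_n\ge M$.

**Proof of (C).** Suppose that $x<y$, $v_t(x)>u_s(x)$ and $v_t(y)<u_s(y)$. Let $s'<s$ be the time of the $(v_t(y)+1)$th visit of $L$ to $y$. Then
$$L_{s'}=y,\qquad u_{s'}(y)=v_t(y),\qquad u_{s'}(x)<v_t(x).$$
Let $t'<t$ be the last time at which $v_{t'}\le u_{s'}$ on $(-\infty,y)$, and put $z=R_{t'}$. Then $z<y$ and $v_{t'}(z)=u_{s'}(z)$. Also $v_{t'}(z+1)\le u_{s'}(z+1)$, including when $z+1=y$.

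The walk $R$ can enter $(-\infty,z]$ only from $z+1$. So Lemma 4 applies at $z$ and gives $R_{t'}>z$, a contradiction.

**Proof of (D).** Both $u_t$ and $v_t$ have total mass $t$. If the inequality failed, there would be $x<y\le z$ with $v_t(x)>u_t(x)$ and $v_t(z)<u_t(z)$, contrary to (C). Letting $t\to\infty$ gives (ii). The complementary inequality for $(-\infty,y)$ gives (i). ∎

**The restrictions are needed.** In both examples below, each stack is constant and $\mathcal L\trianglelefteq\mathcal R$.

*Steps $+2$ in $\mathcal L$.* In both systems put $+2$ at sites $x\equiv1$ and $-1$ at sites $x\equiv2\pmod 3$. At sites $x\equiv0$, put $+1$ in $\mathcal L$ and $+2$ in $\mathcal R$. Then $L=0,1,3,4,6,\dots$ has speed $3/2$, while $R=0,2,1,3,5,4,6,\dots$ has speed $1$.

*Long backward steps in $\mathcal R$.* In both systems put $+1,-1,+1,-4$ at the sites $-3,-2,-1,1$ respectively. At $0$, put $-1$ in $\mathcal L$ and $+1$ in $\mathcal R$. Put $+1$ elsewhere. Then $L$ stays in $\{-1,0\}$, while $R$ is eventually trapped in $\{-3,-2\}$. So (D), and hence (C), fails.

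## 3. Theorem 2: necessity

Suppose $\ell_->0$. By Theorem 1, $R_n\to+\infty$ and $\ell_+\le r_+$. Since neither walk skips a site when moving right, as $x\to\infty$ we have
$$(a-o(1))x\le T_L(x)\le(b+o(1))x,\qquad T_R(x)\ge(c-o(1))x.\tag{5}$$

For large $t$, put $x=R_t$ and $m=\max_{k\le t}R_k$. Split the path of $R$ up to time $T_R(m+1)$ at the times $T_R(m)$ and $t$.

- In the first part, $R$ departs from every site of $[x,m)$.
- In the second part, it makes at least $\kappa(m-x)$ departures from $(x,m]$.
- In the third part, it departs from every site of $[x,m]$.

By Theorem 1(A), $L$ therefore makes at least $(2+\kappa)(m-x)$ departures from $[x,m]$ before $T_L(m+1)$. None of them precedes $T_L(x)$. Hence
$$T_L(x)+(2+\kappa)(m-x)\le T_L(m+1).\tag{6}$$
The durations of the second and third parts also give
$$T_R(m)+(1+\kappa)(m-x)\le t+(m-x)\le T_R(m+1)\le T_L(m+1).\tag{7}$$

Let $t\to\infty$ along a sequence on which $x/t\to r_-$ and $x/m\to1-\delta$ for some $\delta\in[0,1]$. Divide (6) and (7) by $m$ and use (5). This shows that $\delta$ satisfies (3), and that $t/m\le b-\delta+o(1)$. Therefore
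$$r_-\ge\frac{1-\delta}{b-\delta}\ge\frac{1-\delta_*}{b-\delta_*}.$$
The denominators are positive by (3), and the last inequality uses $b\ge1$. This proves necessity in (A).

For arrow systems, the reflection $(L,R)\mapsto(-R,-L)$ preserves both orders. This reduces the case $r_+<0$ to (A). If $\ell_-\le0\le r_+$, then Theorem 1(B) and its reflection give $\ell_+\le r_+$ and $\ell_-\le r_-$. ∎

## 4. Theorem 2(A): construction

The *word* of a path at a site is the sequence of increments of its departures from that site. Call a pair of paths $(L,R)$ *compatible* if, at every site, the $k$th letter for $L$ is at most the $k$th letter for $R$ whenever both exist.

A compatible pair comes from systems $\mathcal L\trianglelefteq\mathcal R$: pad the finite words of $L$ with $-K$ and those of $R$ with $+1$. So it suffices to construct compatible pairs.

A *crossing* of width $w$ is a path from $0$ to $w$ that stays in $[0,w)$ until its last step. A *block* is a compatible pair of crossings of equal width. Placing blocks side by side gives a compatible pair, because different blocks depart from disjoint sets of sites. By *pace* we mean time per unit distance.

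### Straight blocks $S(\alpha,\beta)$, for $1\le\beta\le\alpha$

Let $P_j$ be the crossing that steps from $0$ to $1$, makes $j$ round trips $1\to0\to1$, and steps to $2$. It takes $2+2j$ steps. Its words are $(+1)^{j+1}$ at $0$ and $(-1)^j(+1)$ at $1$, where exponents denote repetition. Hence $(P_j,P_i)$ is a block whenever $i\le j$.

Concatenate the blocks $(P_{j_k},P_{i_k})$, where
$$i_k=\lfloor k(\beta-1)\rfloor-\lfloor(k-1)(\beta-1)\rfloor,\qquad j_k=i_k+\lfloor k(\alpha-\beta)\rfloor-\lfloor(k-1)(\alpha-\beta)\rfloor.$$
This gives a block of any even width in which, up to errors $O(1)$, $L$ moves at pace $\alpha$ and $R$ at pace $\beta$. We call these crossings *straight*.

### Zigzag blocks $Z(\alpha)$, for $\alpha\ge2+\kappa$

Let $h$ be a large multiple of $2K$. Let $Q$ consist of a step $+1$, a straight crossing of width $h-2$ and pace $\alpha-1-\kappa$, and another step $+1$. Thus $Q$ visits $0$ only at its start and $h$ only at its end. Divide $[0,h^2]$ into $h$ cells of length $h$.

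- The path $R$ follows $Q$ through every cell to reach $h^2$. It returns to $0$ by steps $-K$, and then goes to $h^2+1$ by steps $+1$.
- The path $L$ handles one cell at a time. It follows $Q$, returns to the left end of the cell by steps $-K$, and goes to the right end by steps $+1$. It then makes one extra step $-K$ and $K$ steps $+1$. After the last cell it steps to $h^2+1$.

At a site interior to a cell, the word of $L$ is the word of $R$, possibly followed by one extra $+1$. At the endpoints of cells the words are as follows.

| Site | Word of $L$ | Word of $R$ |
|---|---|---|
| $0$ | $+1,+1$ | $+1,+1$ |
| $ih$, $0<i<h$ | $-K,-K,+1,+1$ | $+1,-K,+1$ |
| $h^2$ | $-K,-K,+1$ | $-K,+1$ |

So this is a block. Up to errors $O(h)$, $L$ crosses it at constant pace $\alpha$. Up to the same errors, $R$ crosses at pace $\alpha-1-\kappa$, returns at pace $\kappa$, and crosses again at pace $1$.

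### Assembling blocks

A *plan* is a partition of $[0,\infty)$ into intervals $[x_i,x_{i+1}]$ of lengths $w_i\to\infty$, each labelled by one of finitely many block types. We require $w_i=o(x_i^2)$ along the zigzag intervals. A plan defines polygonal paths $f$ and $g$, which traverse each interval exactly at the paces described above for $L$ and $R$.

**Lemma 5.** For every plan there is a compatible pair with $L_t=f(t)+o(t)$ and $R_t=g(t)+o(t)$.

*Proof.* Put $e_i=1$ for straight intervals and $e_i=\sqrt{w_i}$ for zigzag intervals. For the $i$th interval use a block of the prescribed type and of width $w_i+O(e_i)$. Its errors in time and position are $O(e_i)$.

The paths $f$ and $g$ are Lipschitz. So while either walk is in block $i$, its distance from its polygonal path is $O(e_0+\dots+e_i)=o(x_i)$. The elapsed time is then at least $(1-o(1))x_i$. ∎

On each linear piece, $f(t)/t$ and $g(t)/t$ are monotone. It therefore suffices to examine these ratios at the vertices.

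We say that intervals in a plan are *long* if $x_{i+1}/x_i\to\infty$ along them. When $f$ and $g$ reach the right end of a long $S(\alpha,\beta)$ interval, their ratios are $1/\alpha+o(1)$ and $1/\beta+o(1)$.

Now take a quadruple satisfying (2), so that $1\le c\le a\le b$.

**Case $r_-\ge\ell_-$.** Alternate long intervals of types $S(a,c)$ and $S(b,1/r_-)$. This attains the quadruple.

**Case $r_-<\ell_-$.** By continuity there is $\delta\in(0,\delta_*]$ with $r_-=(1-\delta)/(b-\delta)$. The constraints (3) are affine in $\delta$ and hold at $0$ and $\delta_*$, so they hold at $\delta$. Define $\alpha$ by
$$a(1-\delta)+\alpha\delta=b.$$
Then $\alpha\ge2+\kappa$. Repeat the following cycle:

1. a long interval of type $S(a,c)$;
2. a long interval of type $S(a,a)$, ending at a point $x$;
3. an interval $[x,m]$ of type $Z(\alpha)$, where $m=x/(1-\delta)$ if $\delta<1$, and $m=x^{3/2}$ if $\delta=1$.

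At the vertices of a cycle, the ratios for $f$ tend to $\ell_+,\ell_+,\ell_-$. Those for $g$ tend to
$$r_+,\qquad \ell_+,\qquad \frac1{b-(1+\kappa)\delta},\qquad \frac{1-\delta}{b-\delta}=r_-,\qquad \ell_-.$$
By (3), the third value lies in $[\ell_-,r_+]$. Hence all five lie in $[r_-,r_+]$, and both endpoints occur. This proves (A). ∎

## 5. Theorem 2(B): construction

Let $K=1$, and suppose $\ell_-\le0\le r_+$, $\ell_-\le r_-$ and $\ell_+\le r_+$. For a nearest-neighbour path $E$ that is unbounded above, comparison with the running maximum gives
$$\limsup_{t\to\infty} E_t/t=\limsup_{x\to\infty}x/T_E(x).\tag{8}$$

For any $0\le\lambda\le\mu\le1$, some concatenation of crossings $P_j$ has lower speed $\lambda$ and upper speed $\mu$:

- If $\lambda>0$, alternate long straight crossings of paces $1/\lambda$ and $1/\mu$.
- If $\lambda=0<\mu$, alternate straight crossings of pace $1/\mu$ with single crossings $P_j$, each lasting much longer than everything before it.
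- If $\mu=0$, use $P_1,P_2,P_3,\dots$.

Call such a concatenation *standard*. A standard path is nonnegative, and its words at even sites contain only $+1$.

### Case 1: $\ell_+\le0\le r_-$

Take $R$ and $-L$ standard, with the required speeds. The paths share only the site $0$, where $L$ always steps left. They are therefore compatible.

### Case 2: $\ell_+>0$ and $r_-\ge0$

Take $R$ standard with speeds $r_-,r_+$. We construct $L$ in rounds, together with even sites $0=x_1<x_2<\cdots$. Round $n$ starts when $L$ first reaches $x_n$, and has two parts.

First, $L$ walks to $0$, oscillates between $0$ and $-1$, runs directly to a site $-m_n$, and runs back to $x_n$. Choose $m_n\to\infty$ and the oscillation times so that $L_t/t$ at the turning points tends to $\ell_-\in[-1,0]$. Then $\liminf L_t/t=\ell_-$.

Second, $L$ oscillates between $x_n$ and $x_n-1$, and then copies the path of $R$ from time $T_R(x_n)$ to time $T_R(x_{n+1})$. Thus
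$$T_L(x)=T_R(x)+d_n\qquad(x_n<x\le x_{n+1}).$$
By adjusting the oscillation, $d_n$ can be made any even integer above a bound that is fixed before $x_{n+1}$ is chosen. By (8), we can choose $x_{n+1}$ large and then $d_n\ge0$ so that
$$T_R(x_{n+1})/x_{n+1}\to1/r_+,\qquad d_n/x_{n+1}\to1/\ell_+-1/r_+.$$
For $x_n<x\le x_{n+1}$ we have $T_L(x)/x\ge T_R(x)/x+d_n/x_{n+1}$, with equality at $x_{n+1}$. So $\liminf T_L(x)/x=1/\ell_+$, and $L$ has upper speed $\ell_+$.

It remains to check compatibility. The words of $R$ are empty at negative sites and contain only $+1$ at even sites. At each positive odd site, the word of $L$ begins with the whole word of $R$.

### Case 3: $\ell_+\le0$ and $r_-<0$

This is the reflection of Case 2.

### Case 4: $r_-<0<\ell_+$

Here both walks visit every site infinitely often, and we specify the stacks directly. Write $\pm$ for $\pm1$.

Consider a finite string of consecutive stacks. Let a walker enter it from the left and thereafter always re-enter on the side by which it last left. Call the string *transparent* if the exits alternate right, left, right, and so on. The single stack $(+-)^\infty$ is transparent.

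For $J\ge2$, the *slow gate* $G_J$ consists of the three stacks
$$(+^{J+1}\,-)^\infty,\qquad -^J\,(+-)^\infty,\qquad (+\,-^{J+1})^\infty.$$
The *fast gate* $G'_J$ is obtained by changing the first entry of the middle stack to $+$. The first passage takes $3+2J$ steps through $G_J$, and $3$ steps through $G'_J$.

*Both gates are transparent.* Every stack contains both signs infinitely often, so there are infinitely many left exits. At the $k$th left exit, each inner edge has been crossed equally often in both directions, and the last departure from each visited site was leftward.

At that time the first site has used $k(J+1)$ plus signs. The second has therefore used $k(J+1)$ minus signs, and hence $(k-1)(J+1)+i$ plus signs, where $i=1$ for $G_J$ and $i=3$ for $G'_J$. The third has used that many minus signs. Since $1\le i\le J+1$, it has used exactly $k$ plus signs. Thus exactly $k$ right exits precede the $k$th left exit, as claimed.

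Put $(+-)^\infty$ at $0$ in both systems. Fill the positive half-line with consecutive segments. The $n$th segment consists, from left to right, of:

1. a gate $G_{I_n}$ in both systems;
2. a gate $G_{J_n}$ in $\mathcal L$ and a gate $G'_{J_n}$ in $\mathcal R$;
3. $m_n$ stacks $(+-)^\infty$;
4. one stack $-(+-)^\infty$, at a site that we call $y_n$.

The stack at $y_n$ turns the walk back once and is transparent afterwards. So the $n$th positive excursion of either walk goes to $y_n$ and returns to $0$. For $x$ in segment $n$ beyond its gates,
$$T_R(x)=x+d_n+2I_n,\qquad T_L(x)=x+d_n'+2I_n+2J_n,$$
where $d_n,d_n'\ge0$ depend only on the parameters of earlier excursions.

Choose $m_n$ so large that $d_n$, $d'_n$ and $y_{n-1}$ are $o(m_n)$. Then choose $I_n,J_n\ge2$ with
$$2I_n/m_n\to1/r_+-1,\qquad 2J_n/m_n\to1/\ell_+-1/r_+.$$
Beyond the gates, $x/T(x)$ increases along the segment, for either walk. At $y_n$ it tends to $r_+$ for $R$ and to $\ell_+$ for $L$. At the six gate sites it is at most $(y_{n-1}+6)/T(y_{n-1})$. By (8), the upper speeds are $r_+$ and $\ell_+$.

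On the negative half-line use the mirror construction, with the roles of the walks exchanged and with $-\ell_-\ge-r_->0$ in place of $r_+\ge\ell_+>0$. Choose all parameters in the order in which the excursions occur. Then $\mathcal L\trianglelefteq\mathcal R$, and the lower speeds are $\ell_-$ and $r_-$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

By measurable selection, choose the coupling at $x$ as a fixed measurable function of $(p_{x,\cdot},q_{x,\cdot})$. Given $(p,q)$, sample these couplings independently at different sites. The resulting pair $\mathcal L\preccurlyeq\mathcal R$ is stationary and ergodic, being a factor of the product of $(p,q)$ with an i.i.d. sequence.

By stationarity and Theorem 1(A), almost surely the walks of both systems tend to $+\infty$ from every starting point.

**Step 1: stationary local times.** Start the $\mathcal L$-walk at $j$ and stop it when it reaches $m$. For $j\le x<m$, let $U_m(x)$ be its number of departures from $x$. Let $C_m(x)$ be its number of jumps from $(x,\infty)$ into $(-\infty,x]$.

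The walk steps from $x$ to $x+1$ exactly $1+C_m(x)$ times, and its last departure from $x$ is such a step. Hence
$$
\begin{aligned}
C_m(x)&=\sum_{x<z<m}N_{\mathcal L}(z,U_m(z);x),\\
U_m(x)&=\text{the level of the }(1+C_m(x))\text{th entry }+1\text{ in }\mathcal L(x,\cdot).
\end{aligned}\tag{9}
$$
Downward induction from $x=m-1$ shows that these quantities do not depend on $j\le x$. It also shows that $C_m(x)$ depends only on the stacks strictly to the right of $x$.

As $m\to\infty$, they increase to finite limits $U(x)$ and $C(x)$. These limits form stationary ergodic sequences and satisfy (9) with $m=\infty$. Let $V(x)$ and $D(x)$ be the corresponding limits for $\mathcal R$. Theorem 1(A) gives $V\le U$.

**Step 2: the speeds.** The walk from $0$ spends finite time below $0$. So for each $h\ge1$,
$$\sum_{x=0}^{m-h}U_{x+h}(x)\le T_L(m)\le O(1)+\sum_{x=0}^{m-1}U(x).$$
The ergodic theorem, followed by monotone convergence in $h$, gives $T_L(m)/m\to\mathbb EU(0)\in[1,\infty]$.

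Let $M_t=\max_{k\le t}L_k$. Every $y\in[L_t,M_t-h]$ is visited again after time $T_L(y+h)$, so $U(y)>U_{y+h}(y)$. Since $L_t\ge0$ eventually, the ergodic theorem gives
$$\limsup_{t\to\infty}\frac{M_t-L_t}{M_t}\le\mathbb P\big(U(0)>U_h(0)\big).$$
The right side tends to $0$ as $h\to\infty$. Together with $T_L(M_t)\le t<T_L(M_t+1)$, this proves that $L$ has speed $\ell=1/\mathbb EU(0)$. In the same way, $R$ has speed $r=1/\mathbb EV(0)\ge\ell$.

**Step 3: what equal speeds imply.** Suppose $\ell=r>0$. Then $U=V$ almost surely. By (1) and the first line of (9), $D(x)\le C(x)$, and this inequality holds term by term.

Among the first $U(x)$ entries at $x$, the number of $+1$'s is $1+C(x)$ in $\mathcal L$ and $1+D(x)$ in $\mathcal R$. So (1) also gives $C(x)\le D(x)$. All the terms are therefore equal. In particular,
$$N_{\mathcal L}(0,U(0);x)=N_{\mathcal R}(0,U(0);x)\qquad\text{for all }x<0.$$

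Let $A_j$ be the event that the two stacks at $0$ have their $j$th $+1$ at the same level, and have the same multiset of entries up to that level. We have shown that $A_{1+C(0)}$ holds almost surely.

**Step 4: given $(p,q)$, the variable $C(0)$ takes every value $j\ge0$ with positive probability.** From now on, probabilities are conditional on $(p,q)$, and we use $0<p_{x,k}(+1)<1$.

The $\mathcal L$-walk from $2$ uses only finitely many entries that jump from $[2,\infty)$ into $(-\infty,1]$. Change these entries to $+1$. By Theorem 1(A), the new walk from $2$ uses only stack positions that the old walk used. Hence it never enters $(-\infty,1]$.

There are only countably many finite sets of stack positions. So for some fixed finite set $F$, the following event has positive probability: after the entries in $F$ are set to $+1$, the walk from $2$ stays in $[2,\infty)$. This event is independent of the entries in $F$, and those entries all equal $+1$ with positive probability. Thus $C(1)=0$ with positive probability.

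Independently of $C(1)$, with positive probability the $\mathcal L$-stack at $1$ begins with $j$ negative entries followed by $+1$. When both events occur, (9) gives $C(0)=j$.

**Step 5: conclusion.** Given $(p,q)$, the variable $C(0)$ is independent of the pair of stacks at $0$. By Steps 3 and 4, every $A_j$ therefore holds almost surely. The two stacks thus have their $+1$'s at the same levels, so $p_{0,k}(+1)=q_{0,k}(+1)$ for all $k$.

Now fix $k\ge1$ and $i<0$. On $A_1\cap\dots\cap A_k$, one stack begins with $(+1)^{k-1},i,+1$ if and only if the other does. Equate the probabilities of these two events and cancel the equal, positive factors belonging to the $+1$'s. This gives $p_{0,k}(i)=q_{0,k}(i)$. By stationarity, $p=q$ almost surely. ∎

## References

- [AO] G. Amir and T. Orenshtein, *Excited mob*, Stochastic Process. Appl. 126 (2016). arXiv:1307.6052.
- [BS] A.-L. Basdevant and A. Singh, *On the speed of a cookie random walk*, Probab. Theory Related Fields 141 (2008), 625–645.
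- [CHN] A. Collevecchio, K. Hamza and T.-M. Nguyen, *Long range one-cookie random walk with positive speed*, Stochastic Process. Appl. (2021). arXiv:2011.00493.
- [DF] P. Diaconis and W. Fulton, *A growth model, a game, an algebra, Lagrange inversion, and characteristic classes*, Rend. Sem. Mat. Univ. Politec. Torino 49 (1991).
- [DP] B. Davis and J. Peterson, *Excited random walks with non-nearest neighbor steps*, J. Theoret. Probab. 30 (2017). arXiv:1504.05124.
- [H] M. Holmes, *On strict monotonicity of the speed for excited random walks in one dimension*, Electron. Commun. Probab. 20 (2015). arXiv:1502.07006.
- [HS] M. Holmes and T. S. Salisbury, *A combinatorial result with applications to self-interacting random walks*, J. Combin. Theory Ser. A 119 (2012). arXiv:1105.5157.
- [N] T.-M. Nguyen, *Speed of excited random walks with long backward steps*, J. Stat. Phys. (2022).
- [P] J. Peterson, *Strict monotonicity properties in one-dimensional excited random walks*, Markov Process. Related Fields 19 (2013). arXiv:1210.4518.
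- [Z] M. P. W. Zerner, *Multi-excited random walks on integers*, Probab. Theory Related Fields 133 (2005). arXiv:math/0403060.
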